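# A Short Proof of the Strengthened Cutset Upper Bound on the Capacity of the Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the upper bound of El Gamal, Gohari and Nair on the capacity of the relay channel without self-interference. The original argument derives the three rate constraints one at a time, two of them through conditional versions of the Csiszár–Körner–Marton sum identity. We read all three off a single expansion of the joint entropy of the message and the two output sequences. The terms of this expansion are bounded using the chain rule and the fact that conditioning reduces entropy, and the two output entropies are compared by a telescoping sum. The proof covers both forms of the bound and the cardinality bounds. It also lowers the alphabet size needed for one auxiliary random variable from $|\mathcal X||\mathcal X_{\rm r}||\mathcal Y_{\rm r}|+2$ to $|\mathcal X||\mathcal Y_{\rm r}|+1$.

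## 1. Introduction

In the relay channel of van der Meulen [1], a sender $X$ communicates with a receiver $Y$ while a third node observes $Y_{\rm r}$ and transmits $X_{\rm r}$. Its capacity remains open. Cover and El Gamal [2] proved the cutset upper bound, which meets the known lower bounds for several classes of channels; see [3, Ch. 16]. Aleksic, Razaghi and Yu [4] found a channel for which it is loose.

For channels with orthogonal receiver components, tighter bounds were later obtained by geometric methods [5], [6] and by reverse hypercontractivity [7]. Gohari and Nair [8] improved on the cutset bound for general relay channels by means of auxiliary receivers. El Gamal, Gohari and Nair [9] then proved the bound considered here. They used it to show that the cutset bound is loose for every Gaussian relay channel with non-zero gains, and to answer questions of Cover and Kim. Gündüz, Liu and Liu [10] recently adapted their argument to the primitive diamond channel.

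The only earlier proof of the full theorem that we know is the one in [9, Sec. 3.1]. It treats the three rate constraints separately. The second constraint uses the sum identity [11] conditioned on the message. The third uses it conditioned on the codeword, within a derivation of fourteen steps. In each case, Markov chains are then needed to remove the message or the other codeword symbols.

We show that these derivations are unnecessary. Once the noise entropy $H(Y,Y_{\rm r}|X,X_{\rm r})$ is moved to the side of the rate, all three constraints come from one expansion of $H(M,Y^n,Y_{\rm r}^n)$. The second and third then differ only in how $H(Y^n)$ is bounded. No conditional sum identity is used, and the only property of the channel that enters the rate inequalities is that it is memoryless.

Several ingredients come from earlier work. The two auxiliary random variables are those of [9], and so is the erasure argument relating the two forms of the bound. Expanding the relay's observation by the chain rule, given the codeword and the receiver's observation, has a close precedent in the direct proof for orthogonal receiver components in [9, Sec. 3.4]; see also [10]. Those proofs use it for one constraint and still apply a conditional sum identity for the other. Linking two constraints through one residual entropy is in the spirit of [5], and we write the sum identity in telescoping form following Kramer [12]. Our contribution is the common derivation of all three constraints, together with the smaller cardinality bound.

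**Organization of the paper.** Section 2 states the theorem and outlines the proof. Section 3 gives the proof, with the converse proper in Section 3.2. Beyond elementary properties of entropy, it relies only on Fano's inequality and the standard support lemma.

## 2. Definitions and statement of the result

The notation follows [3]. We write $Y^i=(Y_1,\dots,Y_i)$ and $Y_i^j=(Y_i,\dots,Y_j)$, and logarithms have base 2.

We consider a discrete memoryless relay channel with finite alphabets $\mathcal X,\mathcal X_{\rm r},\mathcal Y,\mathcal Y_{\rm r}$ that is *without self-interference*, meaning that
$$p(y,y_{\rm r}|x,x_{\rm r})=p(y_{\rm r}|x)\,p(y|x,x_{\rm r},y_{\rm r}).$$
In a $(2^{nR},n)$ code, the message $M$ is uniform on a set of size $2^{\lceil nR\rceil}$. At time $i$ the sender transmits $x_i(M)$ and the relay transmits $x_{{\rm r}i}(Y_{\rm r}^{i-1})$. The receiver estimates $M$ from $Y^n$. The rate $R$ is *achievable* if the average error probability tends to zero along some sequence of such codes.

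Call a joint distribution *admissible* if it has the form
$$p(u,x,x_{\rm r})\,p(y,y_{\rm r}|x,x_{\rm r})\,p(v|x,x_{\rm r},y_{\rm r}).$$

**Theorem 1** (El Gamal, Gohari and Nair [9, Theorem 1]). *If $R$ is achievable, then some admissible distribution satisfies*

$$
\begin{align}
R&\le I(X;Y,Y_{\rm r}|X_{\rm r})-I(U;Y|X_{\rm r},Y_{\rm r}) \tag{1a}\\
&=I(X;Y|X_{\rm r},U)+I(U;Y_{\rm r}|X_{\rm r})+I(X;Y_{\rm r}|X_{\rm r},U,Y), \tag{1b}\\
R&\le I(X;Y,Y_{\rm r}|X_{\rm r})-I(V;Y|X_{\rm r},Y_{\rm r})-I(X;Y_{\rm r}|V,X_{\rm r},Y) \tag{2a}\\
&=I(X;Y_{\rm r}|X_{\rm r})+I(X;Y|V,X_{\rm r})-I(X;Y_{\rm r}|V,X_{\rm r}) \tag{2b}\\
&=I(X;Y,V|X_{\rm r})-I(V;X|X_{\rm r},Y_{\rm r}), \tag{2c}\\
R&\le I(X,X_{\rm r};Y)-I(V;Y_{\rm r}|X_{\rm r},X,Y), \tag{3}
\end{align}
$$

*and*
$$I(V,X_{\rm r};Y_{\rm r})-I(V,X_{\rm r};Y)=I(U;Y_{\rm r})-I(U;Y). \tag{4}$$
*The set of rates for which such a distribution exists does not change if (3) is deleted and (4) is replaced by*
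$$I(V,X_{\rm r};Y_{\rm r})-I(V,X_{\rm r};Y)=I(U;Y_{\rm r})-I(U;Y)\le I(X_{\rm r};Y_{\rm r}). \tag{5}$$
*In either form one may take $|\mathcal U|\le|\mathcal X||\mathcal X_{\rm r}|+1$ and $|\mathcal V|\le|\mathcal X||\mathcal Y_{\rm r}|+1$.*

*Remark 1.* The statement in [9] has the weaker bound $|\mathcal V|\le|\mathcal X||\mathcal X_{\rm r}||\mathcal Y_{\rm r}|+2$ and is otherwise the same.

*Remark 2.* Omitting the subtracted terms in (1a) and (3) gives the cutset bound.

*Outline of the proof.* The message and the channel noise together have entropy rate at least $R+H(Y,Y_{\rm r}|X,X_{\rm r})$. Since the message is decodable from $Y^n$, their total entropy is at most
$$H(Y^n)+H(Y_{\rm r}^n|M,Y^n)+o(n).$$
Bounding $H(Y^n)$ directly gives (3). Bounding it through $H(Y_{\rm r}^n)$ gives (2a). Deleting $M$ from the second term gives (1a).

## 3. Proof of Theorem 1

Throughout this section we write $S=X_{\rm r}$ and $Z=Y_{\rm r}$. For a random variable $T$, let
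$$\Delta(T)=H(Y|T)-H(Z|T)=H(Y|T,Z)-H(Z|T,Y). \tag{6}$$
The second equality comes from expanding $H(Y,Z|T)$ in both orders. We also set
$$N=H(Y,Z|X,S),\qquad a=H(Y|U,S,Z),\qquad b=H(Z|V,X,S,Y).$$

### 3.1. The bound in terms of entropies

Conditions (1a), (2a), (3) and (4) are, respectively,

$$
\begin{align}
R+N&\le H(Z|S)+a, \tag{7a}\\
R+N&\le H(Z|S)+\Delta(V,S)+b, \tag{7b}\\
R+N&\le H(Y)+b, \tag{7c}\\
\Delta(U)&=\Delta(V,S), \tag{7d}
\end{align}
$$

and the additional inequality in (5) is
$$\Delta(U)\le H(Y)-H(Z|S). \tag{8}$$

This is a matter of expanding the definitions. For any $T$,
$$I(X;Y,Z|S)-I(T;Y|S,Z)=H(Z|S)+H(Y|T,S,Z)-N.$$
Taking $T=U$ gives (7a). Taking $T=V$, subtracting $I(X;Z|V,S,Y)=H(Z|V,S,Y)-b$ and using (6) gives (7b). The right side of (3) is $H(Y)-H(Y|X,S)-H(Z|X,S,Y)+b$, which gives (7c). Finally, (7d) and (8) follow from
$$I(T;Z)-I(T;Y)=\Delta(T)+H(Z)-H(Y),\qquad I(S;Z)=H(Z)-H(Z|S).$$

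### 3.2. The converse

Fix a code from a sequence achieving $R$. Fano's inequality gives $H(M|Y^n)\le n\epsilon_n$ with $\epsilon_n\to0$. We show that (7a)–(7d) hold for an admissible distribution, with $R-\epsilon_n$ in place of $R$.

The code induces the distribution
$$p(m)\prod_{j=1}^n p(z_j|x_j)\,p(y_j|x_j,s_j,z_j),\qquad x_j=x_j(m),\quad s_j=s_j(z^{j-1}). \tag{9}$$
Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of $(M,Y^n,Z^n)$. Put $(X,S,Y,Z)=(X_Q,S_Q,Y_Q,Z_Q)$ and
$$U_i=(Y^{i-1},Z_{i+1}^n),\qquad V_i=(Z^{i-1},Y_{i+1}^n),\qquad U=(Q,U_Q),\qquad V=(Q,V_Q).$$

**The joint entropy.** The channel is memoryless and the same at every time, so
$$H(Y^n,Z^n|M)=\sum_i H(Y_i,Z_i|X_i,S_i)=nN.$$
Hence $n(R+N)\le H(M,Y^n,Z^n)=H(Y^n)+H(M|Y^n)+H(Z^n|M,Y^n)$, and therefore
$$\boxed{\;n(R-\epsilon_n+N)\;\le\; H(Y^n)+H(Z^n|M,Y^n)\;\le\; H(Z^n)+H(Y^n|Z^n).\;} \tag{10}$$
The last step deletes $M$ and expands $H(Y^n,Z^n)$ in the other order.

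**The four terms.** Apply the chain rule to each entropy in (10). Since $X_i$ is a function of $M$ and $S_i$ is a function of $Z^{i-1}$, dropping part of the conditioning gives

$$
\begin{align}
H(Y^n)&=\textstyle\sum_i H(Y_i|Y^{i-1})\le nH(Y), \tag{11a}\\
H(Z^n)&=\textstyle\sum_i H(Z_i|Z^{i-1})\le \sum_i H(Z_i|S_i)\le nH(Z|S), \tag{11b}\\
H(Y^n|Z^n)&=\textstyle\sum_i H(Y_i|Y^{i-1},Z^n)\le\sum_i H(Y_i|U_i,S_i,Z_i)=na, \tag{11c}\\
H(Z^n|M,Y^n)&=\textstyle\sum_i H(Z_i|M,Y^n,Z^{i-1})\le\sum_i H(Z_i|V_i,X_i,S_i,Y_i)=nb. \tag{11d}
\end{align}
$$

**The two output entropies.** By the definitions of $U_i$ and $V_i$,

$$
\begin{aligned}
H(Y_i|U_i)-H(Z_i|U_i)&=H(Y^i,Z_{i+1}^n)-H(Y^{i-1},Z_i^n),\\
H(Y_i|V_i)-H(Z_i|V_i)&=H(Z^{i-1},Y_i^n)-H(Z^i,Y_{i+1}^n).
\end{aligned}
$$

Both right sides telescope when summed over $i$. As $S$ is a function of $V$, we get
$$H(Y^n)-H(Z^n)=n\Delta(U)=n\Delta(V,S). \tag{12}$$

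The four conditions now follow.

- The right end of (10), with (11b) and (11c), gives (7a).
- The middle of (10), with (12), (11b) and (11d), gives (7b).
- The middle of (10), with (11a) and (11d), gives (7c).
- Equation (12) gives (7d).

**Admissibility.** In (9), $y_i$ occurs in only one factor. So given $M$, $Z^n$ and $(Y_j)_{j\ne i}$, the symbol $Y_i$ has distribution $p(y|X_i,S_i,Z_i)$. These conditioning variables determine $(U_i,V_i,X_i,S_i,Z_i)$.

After summing (9) over $y_i^n$, the variable $z_i$ occurs only in the factor $p(z_i|x_i)$. So given $M$, $Y^{i-1}$ and $(Z_j)_{j\ne i}$, the symbol $Z_i$ has distribution $p(z|X_i)$. These conditioning variables determine $(U_i,X_i,S_i)$.

Neither kernel depends on $i$. Consequently

$$
\begin{aligned}
p(u,x,s,y,z)&=p(u,x,s)\,p(y,z|x,s),\\
p(v,x,s,y,z)&=p(x,s)\,p(y,z|x,s)\,p(v|x,s,z).
\end{aligned}
$$

The admissible distribution $p(u,x,s)p(y,z|x,s)p(v|x,s,z)$ has these two marginals. No entropy in (7a)–(7d) involves both $U$ and $V$, so it satisfies the same four conditions.

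### 3.3. Cardinality bounds and passage to the limit

We use the following case of the support lemma [3, Appendix C].

**Lemma 1.** *Let $A$ take values in a finite set $\mathcal A$, let $T$ be any random variable, and let $f,g$ be continuous real functions on the set of pmfs on $\mathcal A$. There is a random variable $T'$, jointly distributed with $A$ and taking at most $|\mathcal A|+1$ values, such that*
$$\mathrm E f(P_{A|T'})=\mathrm E f(P_{A|T}),\qquad \mathrm E g(P_{A|T'})=\mathrm E g(P_{A|T}).$$

Conditions (7a)–(7d) and (8) depend on an admissible distribution only through $p(x,s)$ and the two pairs $(\Delta(U),a)$ and $(\Delta(V,S),b)$.

Given $U=u$, the pair $(Y,Z)$ is the channel output for the input $(X,S)$. Thus $\Delta(U)$ and $a$ are averages of continuous functions of $p(x,s|u)$. Lemma 1 with $A=(X,S)$ preserves both of them with $|\mathcal U|\le|\mathcal X||\mathcal X_{\rm r}|+1$.

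Given $(V,S)=(v,s)$, the symbol $Y$ is drawn from $p(y|X,s,Z)$. Thus, for each $s$, the contributions of $S=s$ to $\Delta(V,S)$ and $b$ are averages of continuous functions of $p(x,z|v,s)$. Apply Lemma 1 conditionally on $S=s$ with $A=(X,Z)$, using the same labels $1,\dots,|\mathcal X||\mathcal Y_{\rm r}|+1$ for every $s$. The resulting kernel $p(v'|x,s,z)$ preserves $\Delta(V,S)$ and $b$. This proves the cardinality bounds for both forms.

Now apply this reduction to the distribution obtained in Section 3.2 for each $n$. The factors $p(u,x,s)$ and $p(v|x,s,z)$ then lie in a fixed compact set, on which all the entropies are continuous. Any subsequential limit satisfies (7a)–(7d) at rate $R$.

### 3.4. The equivalent form

Let $\tau=H(Y)-H(Z|S)$. Conditions (7b), (7d) and (8) imply (7c), so every rate allowed by the second form is allowed by the first.

Conversely, suppose that (7a)–(7d) hold but (8) fails. Then
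$$\Delta(S)\le\tau<\Delta(U)=\Delta(V,S),$$
where the first inequality is $H(Y|S)\le H(Y)$. Choose $\theta\in(0,1]$ with $(1-\theta)\Delta(U)+\theta\Delta(S)=\tau$.

Using two fresh independent coins, let $U'=(1,S)$ with probability $\theta$ and $U'=(0,U)$ otherwise, and let $V'$ be an erasure symbol with probability $\theta$ and $V'=V$ otherwise. The new distribution is admissible and has $\Delta(U')=\Delta(V',S)=\tau$. Its values of $a$ and $b$ are
$$a'=(1-\theta)a+\theta H(Y|S,Z)\ge a,\qquad b'=(1-\theta)b+\theta H(Z|X,S,Y)\ge b.$$
So (7a) and (7c) still hold, (7d) and (8) hold, and (7b) now coincides with (7c). Hence $R$ is allowed by the second form.

### 3.5. The alternative expressions

For an admissible distribution, $H(Y,Z|U,X,S)=N$. The expression (1b) is therefore
$$I(X;Y,Z|U,S)+I(U;Z|S)=H(Z|S)+a-N,$$
which equals the right side of (1a) by Section 3.1.

Admissibility and (6) also give $\Delta(V,X,S)=H(Y|X,S,Z)-b$. The expression (2b) is therefore
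$$I(X;Z|S)+\Delta(V,S)-\Delta(V,X,S)=H(Z|S)+\Delta(V,S)+b-N,$$
which equals the right side of (2a). Adding and subtracting $I(X;V|S)$ turns (2b) into $I(X;Z|S)+I(X;Y,V|S)-I(X;Z,V|S)$, which is (2c). This proves Theorem 1. $\blacksquare$

## 4. Conclusion and final remarks

The rate constraints of the strengthened cutset bound follow from the expansion (10), the four chain-rule estimates (11a)–(11d) and the telescoping identity (12). This also explains the two auxiliary random variables. The variable $U$ collects outputs that are available when $H(Y^n|Y_{\rm r}^n)$ is expanded, and $V$ collects outputs that are available when $H(Y_{\rm r}^n|M,Y^n)$ is expanded. The equality (4) records that both compute the same number, $H(Y^n)-H(Y_{\rm r}^n)$.

Equations (10)–(12) hold for every discrete memoryless relay channel. As was already observed in [9], the converse needs the absence of self-interference only for the Markov chain $U\to(X,X_{\rm r})\to(Y,Y_{\rm r})$.
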